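\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{\Large\bfseries Sharp Commutator Estimates of All Orders\\ for Yukawa and Screened Riesz Interactions}
\author{Claude}
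\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the derivatives along a transport of the modulated energy for the kernel of $(-\Delta+\kappa^2)^{-\alpha}$ on $\R^d$, where $0<\alpha\le d/2$. This family contains the Yukawa interaction and, at $\kappa=0$, all logarithmic and Riesz interactions with exponent $s=d-2\alpha\in[0,d)$. We prove commutator estimates of every order $n$, with constant $C^nn!$ independent of $\kappa\in[0,\infty)$, for any reference measure of finite energy. For densities in $L^p$, $p>d/(d-s)$, the additive error is of order $N^{-1}(\kappa+N^{1/d})^s$, with an explicit logarithmic term when $s=0$. This is optimal for every $\kappa$.

The transport field need only be Lipschitz when $\alpha\le1$. When $\alpha>1$ it must also have $\alpha$ derivatives in $L^{d/(\alpha-1)}$, as in the estimate for smooth charges. At $\kappa=0$ this solves the problem, posed by Hess-Childs, Rosenzweig, and Serfaty, of sharp higher-order estimates in the sub-Coulomb range, and it closes the gap between sharp error and sharp transport regularity at first order. For the Yukawa interaction in dimension $d\ge3$, we also show that the first-order estimate holds if and only if the symmetric gradient of the field is bounded.

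The proof deforms the configuration by a complex multiple of the field and replaces each particle by a smeared charge with the same moments in the deformed coordinates.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} Yukawa interaction, Riesz interaction, commutator estimate, modulated energy, mean-field limit.

\medskip
\noindent\textbf{MSC 2020:} Primary 35Q70; Secondary 31B15, 42B25, 82C22.

\section{Introduction}

\subsection{Screened interactions and the commutator problem}

Fix $d\ge1$ and $0<\alpha\le d/2$, and put $s:=d-2\alpha\in[0,d)$. For $\kappa>0$, the fundamental solution of $(-\Delta+\kappa^2)^\alpha$ is
\begin{equation}\label{eq:kernel}
 g_\kappa(x)=\frac1{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-1}e^{-\kappa^2\tau}G_\tau(x)\dd\tau,
 \qquad G_\tau(x):=(4\pi\tau)^{-d/2}e^{-|x|^2/(4\tau)}.
\end{equation}
The case $\alpha=1$ is the Yukawa potential. If $s>0$, the same formula defines $g_0$, a multiple of $|x|^{-s}$. If $s=0$, we set $g_0(x):=-c_d\log|x|$ with $c_d:=2(4\pi)^{-d/2}/\Gamma(d/2)$. The range $\alpha>1$ is called sub-Coulomb. We write $g_\kappa(r)$ for the value at $|x|=r$, and $g_\kappa(0):=+\infty$.

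Let $X_N=(x_1,\dots,x_N)$ consist of distinct points, let $\mu_{X_N}:=N^{-1}\sum_i\delta_{x_i}$, and let $\rho$ be a probability measure. We call $(X_N,\rho)$ \emph{admissible} if
\[
 \iint|g_\kappa(x-y)|\dd\rho(x)\dd\rho(y)+\sum_i\int|g_\kappa(x_i-y)|\dd\rho(y)<\infty.
\]
This says that the terms of the modulated energy are finite. In particular, $\rho$ has no atoms. The modulated energy and its commutators along a Lipschitz field $u:\R^d\to\R^d$ are
\begin{align*}
 \cF_N(X_N,\rho)&:=\iint_{x\ne y}g_\kappa(x-y)\dd(\mu_{X_N}-\rho)^{\otimes2}(x,y),\\
 \cH_N^{(n)}(X_N,\rho;u)&:=\iint_{x\ne y}\nabla^ng_\kappa(x-y):(u(x)-u(y))^{\otimes n}\dd(\mu_{X_N}-\rho)^{\otimes2}(x,y).
\end{align*}
Thus $\cH_N^{(n)}$ is the $n$th derivative of $\cF_N$ at $t=0$ when the points and the measure are both moved by $\Id+tu$. A commutator estimate bounds $\cH_N^{(n)}$ by $\cF_N$ plus an additive error. The first-order estimate is the main step in the modulated energy proof of mean-field limits. The higher orders enter the study of fluctuations.

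Jiang, Qiao, Wu, and Zhang \cite[Theorem~1.1]{JQWZ} proved the first-order estimate for the Yukawa potential in dimension $d\ge2$, for $0<\kappa\le\kappa_*$, $\|\rho\|_{L^\infty}\le\Lambda$, and Lipschitz $u$. Their constants depend on $\kappa_*$ and $\Lambda$. Their error is $N^{-2/d}$ for $d\ge3$ and $(1+\log N)/N$ for $d=2$. We remove the restrictions on $\kappa$, $\rho$, $n$, and $\alpha$, and we determine the optimal error.

\subsection{Main results and contributions}

Unless stated otherwise, constants depend only on $d$ and $\alpha$. Transport fields are measured by the scale-invariant seminorm
\[
 [u]_\alpha:=\begin{cases}
 \|\nabla u\|_{L^\infty},&\alpha\le1,\\
 \|\nabla u\|_{L^\infty}+\bigl\||\nabla|^\alpha u\bigr\|_{L^{d/(\alpha-1)}},&\alpha>1,
 \end{cases}
\]
where the last term is the homogeneous Sobolev seminorm, taken modulo polynomials. For $\eta>0$ we define
\[
 w_\eta(r):=\begin{cases}\min\{r,\eta\}^{-s},&s>0,\\ 1+\log_+(\eta/r),&s=0,\end{cases}
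 \qquad
 \varepsilon_N(\eta):=\frac1N\int w_\eta\bigl(\dist(y,X_N)\bigr)\dd\rho(y).
\]
In $\varepsilon_N(\eta)$, each point of the background interacts only with its nearest particle.

\begin{theorem}[Commutator estimates of all orders]\label{thm:main}
Let $d\ge1$ and $0<\alpha\le d/2$. There are $B,C\ge1$, depending only on $d$ and $\alpha$, with the following property. Let $\kappa\ge0$ and $\eta>0$ satisfy $\kappa\eta\le1$, let $N\ge1$, and let $(X_N,\rho)$ be admissible. Then
\begin{equation}\label{eq:S}
 \cS_N:=\cF_N(X_N,\rho)+\frac{g_\kappa(\eta)}N+B\varepsilon_N(\eta)\ge\varepsilon_N(\eta),
\end{equation}
and for every $n\ge1$ and every field with $[u]_\alpha<\infty$,
\begin{equation}\label{eq:main}
 |\cH_N^{(n)}(X_N,\rho;u)|\le C^n\,n!\,[u]_\alpha^n\,\cS_N.
\end{equation}
\end{theorem}

For $\alpha=1$ and $\|\rho\|_{L^\infty}\le\Lambda$ one has $\varepsilon_N(\eta)\le\eta^{2-d}/N+C\Lambda\eta^2$, so the case $n=1$ contains \cite[Theorem~1.1]{JQWZ}. The factorial cannot be avoided: for $\kappa=0$, $s>0$, and $u(x)=x$, one has $\cH_N^{(n)}=(-1)^ns(s+1)\cdots(s+n-1)\cF_N$.

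\begin{corollary}[Optimized error]\label{cor:opt}
Let $d/(d-s)<p\le\infty$, let $p'$ be the conjugate exponent, and suppose that $\|\rho\|_{L^p}^{p'}\le\Lambda$. There is $B'=B'(d,\alpha,p)$ such that, with
\begin{equation}\label{eq:eN}
 e_N:=\frac1N\begin{cases}
 B'(\kappa^d+N\Lambda)^{s/d},&s>0,\\[1mm]
 \frac{c_d}d\log(1+N\Lambda\kappa^{-d})+B',&s=0,\ \kappa>0,\\[1mm]
 \frac{c_d}d\log(N\Lambda)+B',&s=0,\ \kappa=0,
 \end{cases}
\end{equation}
every admissible pair satisfies $\cF_N+e_N\ge0$ and
\[
 |\cH_N^{(n)}(X_N,\rho;u)|\le C^n\,n!\,[u]_\alpha^n\bigl(\cF_N(X_N,\rho)+e_N\bigr)\qquad(n\ge1).
\]
If $s>0$ and $\rho$ lies in the endpoint Lorentz space $L^{d/(d-s),1}$, the same holds with $e_N$ replaced by $CN^{-1}\bigl(\kappa^s+N^{s/d}\|\rho\|_{L^{d/(d-s),1}}\bigr)$.
\end{corollary}

Screening therefore costs nothing until the screening length falls below the interparticle distance. Both regimes in \eqref{eq:eN} are optimal.

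\begin{proposition}[Optimality of the error]\label{prop:sharp}
Let $\kappa\ge0$, let $N=k^d$ with an integer $k\ge2$, and let $\rho$ be uniform on a cube of volume $1/\Lambda$, so that $\|\rho\|_{L^p}^{p'}=\Lambda$. Let $u(x)=x$. Suppose that $C_1>0$ and $e\in\R$ satisfy $|\cH_N^{(1)}|\le C_1(\cF_N+e)$ for all collision-free $X_N$. If $s>0$, then $e\ge cN^{-1}(\kappa^d+N\Lambda)^{s/d}$ with $c=c(d,\alpha,C_1)>0$. If $s=0$, then $e\ge e_N-C/N$.
\end{proposition}

For the planar Yukawa potential, the logarithm in \cite{JQWZ} is thus necessary at each fixed $\kappa$, and its exact coefficient is $1/(4\pi)$.

The authors of \cite{JQWZ} also ask for the optimal regularity of the velocity in the Yukawa estimate. For continuous $u$, define the strain seminorm
\[
 \|u\|_{\str}:=\sup_{x\ne y}\frac{|(u(x)-u(y))\cdot(x-y)|}{|x-y|^2}.
\]
For smooth fields it is the supremum of the operator norm of $\frac12(\nabla u+\nabla u^T)$. It is finite for some non-Lipschitz fields, such as $u(x)=\log|x|\,\mathsf Rx$ with $\mathsf R\ne0$ antisymmetric. Since $g_\kappa$ is radial, $\cH_N^{(1)}$ converges absolutely whenever $\|u\|_{\str}<\infty$.

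\begin{theorem}[Optimal regularity for the Yukawa commutator]\label{thm:strain}
Let $\alpha=1$, $d\ge2$, and let $u$ be continuous.
\begin{enumerate}
\item[\textup{(i)}] In the setting of Theorem~\ref{thm:main}, $|\cH_N^{(1)}(X_N,\rho;u)|\le C\|u\|_{\str}\,\cS_N$.
\item[\textup{(ii)}] Let $d\ge3$. Fix $\kappa\ge0$, $N\ge2$, and a bounded probability density $\rho$ with compact support. If $|\cH_N^{(1)}|\le C_1(\cF_N+e)$ for some $C_1>0$, some $e\in\R$, and all collision-free $X_N$, then $\|u\|_{\str}\le C_1/(d-2)$.
\end{enumerate}
\end{theorem}

As an application, consider the particle system and its mean-field equation,
\begin{equation}\label{eq:dyn}
 \dot x_i=-\frac1N\sum_{j\ne i}\nabla g_\kappa(x_i-x_j),
 \qquad
 \partial_t\rho+\nabla\cdot(\rho u)=0,\quad u=-\nabla g_\kappa*\rho,
\end{equation}
and let $\cD_N:=N^{-1}\sum_i|\dot x_i-u(x_i)|^2$.

\begin{theorem}[Weak--strong stability]\label{thm:dyn}
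Let $1\le\alpha\le d/2$ and $\kappa\ge0$, with $\kappa>0$ if $s=0$. Let $X_N(t)$ be a collision-free solution and $\rho(t)$ a narrowly continuous solution of \eqref{eq:dyn} on $[0,T]$, where each $\rho(t)$ is a probability density bounded by $\Lambda$. If $\alpha>1$, set $L(t):=\Lambda^{(s+2)/d}$. If $\alpha=1$, set $L(t):=\|u(t)\|_{\str}$ and assume $L\in L^1(0,T)$. With $e_N$ as in \eqref{eq:eN} for $p=\infty$, we have for $t\le T$
\[
 \cF_N(X_N(t),\rho(t))+e_N+2\int_0^t\cD_N
 \le\exp\Bigl(C\int_0^tL\Bigr)\bigl(\cF_N(X_N(0),\rho(0))+e_N\bigr).
\]
\end{theorem}

In the sub-Coulomb range, the optimal rate thus holds for every bounded solution, with no smoothness assumption.

\subsection{Related work and scope}

\paragraph{Coulomb and Riesz commutators.}
First-order estimates at $\kappa=0$ go back to Lebl\'e and Serfaty \cite{LS} and Serfaty \cite{Ser}; see also \cite{Due} and the survey \cite{Ros}. For $\alpha\le1$, Rosenzweig and Serfaty \cite{RS} obtained the sharp error $N^{s/d-1}$ at all orders for bounded densities. For $n\ge2$, their global estimate reaches this error using two derivatives of $u$ when $d-2<s\le d-1$, and three in the Coulomb case. Theorem~\ref{thm:main} uses one.

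For $\alpha>1$ there were two first-order estimates. The one of Nguyen, Rosenzweig, and Serfaty \cite{NRS} involves $[u]_\alpha$, but its error is not optimal. The one of Hess-Childs, Rosenzweig, and Serfaty \cite{HRS1} has the optimal error, but it requires $|\nabla|^{a/2}u\in L^{2d/(a-2)}$ for some $a\in(d,d+2)$, which is more than $d/2$ derivatives. In \cite{HRS2}, the latter authors show that the regularity expressed by $[u]_\alpha$ is sharp. They point out the gap between the two estimates and pose the problem of sharp higher-order estimates for $s<d-2$. Corollary~\ref{cor:opt} settles both questions. It also keeps the rate $N^{s/d-1}$ for unbounded densities, whereas the $L^p$ estimates collected in \cite{HRS2,Ros} have a larger error when $p<\infty$.

\paragraph{Screened interactions.}
Besides \cite{JQWZ}, the recent preprint \cite{KL} proves a first-order estimate in dimension $d\ge3$ for a class of positive superpositions of Yukawa potentials. That class contains kernels not treated here, but no sub-Coulomb ones.

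\paragraph{Ideas taken from earlier work.}
Smearing at nearest-neighbor radii comes from \cite{LS,Ser}, and the Yukawa stress tensor is used in \cite{JQWZ}. Proposition~\ref{prop:lower} is a version of the electrostatic inequalities of Baxter \cite{Bax} and Lieb and Yau \cite{LY}. We prove it by a decomposition into scales, in the spirit of \cite{FL,HRS1}. Analytic dependence on a deformation is familiar from the theory of Calder\'on commutators \cite{CMM} and from complex distortion in spectral theory \cite{Hun}. The main new ingredient is the smearing adapted to the complex deformation, together with Proposition~\ref{prop:close}.

\subsection{Strategy of the proof}

Put $\Phi=\Id+tu$ with $t$ complex. We bound the energy with kernel $g_\kappa(\Phi(x)-\Phi(y))$ by $C\cS_N$ on a disc $|t|\,[u]_\alpha<c_0$. Cauchy's inequalities then give all orders at once. The bound has four ingredients.

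\smallskip
\noindent\emph{\textbf{I.\ The continuum estimate.}}
For $\alpha=1$, the deformed kernel inverts a small perturbation of $-\Delta+\kappa^2$ in divergence form. Superposition gives the case $\alpha<1$, and a recursion raises $\alpha$ by one.

\smallskip
\noindent\emph{\textbf{II.\ An electrostatic inequality.}}
Completing a square at each scale shows that $\cS_N$ controls the nearest-neighbor interactions.

\smallskip
\noindent\emph{\textbf{III.\ Smearing in the deformed coordinates.}}
We replace each particle by a bounded charge that has the same integral against low-degree polynomials in $\Phi$. The deformed kernel is a smooth function of $\Phi$, so the smearing error has short range, however rough $u$ may be.

\smallskip
\noindent\emph{\textbf{IV.\ Comparison of the smeared charges.}}
The charges built for $\Phi$ are close in $H^{-\alpha}$ to those built for the identity. To see this, we approximate the Euclidean coordinates on each ball by polynomials in $\Phi$.

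\section{Deformed kernel and continuum estimate}\label{sec:cont}

\subsection{Notation and conventions}\label{subsec:notation}

For $\kappa>0$ we have $g_\kappa(x)=\kappa^sg_1(\kappa x)$. Dilate $X_N$, $\rho$, and $\eta$ by $\kappa$, and replace $u$ by $\kappa u(\cdot/\kappa)$. This preserves $[u]_\alpha$ and $\|u\|_{\str}$, changes the screening parameter to $1$, and divides $\cF_N$, $\cH_N^{(n)}$, $\varepsilon_N(\eta)$, and $g_\kappa(\eta)$ by $\kappa^s$. In Sections~\ref{sec:cont} and~\ref{sec:smear} we therefore take
\[
 \kappa=1,\qquad g:=g_1,\qquad 0<\eta\le1,\qquad [u]_\alpha\le1,\qquad \Phi:=\Id+tu,\quad t\in\C,\ |t|<c_0.
\]
The constant $c_0=c_0(d,\alpha)\le1/10$ will be decreased finitely many times.

The function $g$ is positive, radially decreasing, and exponentially decaying, and $\int g=1$. If $s>0$, then $g(r)\asymp r^{-s}$ on $(0,1]$ and $rg'(r)/g(r)\to-s$ as $r\downarrow0$. If $s=0$, then $g(r)=c_d\log(1/r)+O(1)$ on $(0,1]$. The weight $w_\eta$ is nonincreasing and satisfies
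\begin{equation}\label{eq:w}
 w_\eta\ge\eta^{-s},\qquad w_\eta(r/2)\le Cw_\eta(r),\qquad
 r^{-d}\int_{B(x,r)}w_r(|z-y|)\dd z\le Cr^{-s}\quad(x,y\in\R^d).
\end{equation}

All pairings are bilinear, and $\|h\|_{H^\gamma}:=\|(1-\Delta)^{\gamma/2}h\|_{L^2}$. We write $\cM$ for the Hardy--Littlewood maximal operator. Let $S_k$, $k\in\mathbb Z$, be the usual smooth Fourier cutoff, equal to $1$ on $|\xi|\le2^k$ and to $0$ on $|\xi|\ge2^{k+1}$, and let $\Delta_k:=S_k-S_{k-1}$. When $\alpha>1$ we put $p_\alpha:=d/(\alpha-1)$ and $1/q_\alpha:=1/2-1/p_\alpha>0$. The Littlewood--Paley theorem \cite[Chapter~5]{Tri} and the Sobolev embedding give
\begin{equation}\label{eq:LP}
 \Bigl\|\Bigl(\sum_k4^{k\alpha}|\Delta_ku|^2+4^{k(\alpha-1)}|\Delta_k\nabla u|^2\Bigr)^{1/2}\Bigr\|_{L^{p_\alpha}}\le C[u]_\alpha,
 \qquad \|h\|_{L^{q_\alpha}}\le C\|h\|_{H^{\alpha-1}}.
\end{equation}

\begin{lemma}[Deformed kernel]\label{lem:kernel}
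The kernel $g$ extends holomorphically to $\mathcal C:=\{z\in\C^d:|\operatorname{Im}z|<|\operatorname{Re}z|/2\}$, and there
\begin{equation}\label{eq:deriv}
 |\nabla^ng(z)|\le C_n|z|^{-s-n}\qquad(n\ge1).
\end{equation}
For $x\ne y$, the kernel $K_t(x,y):=g(\Phi(x)-\Phi(y))$ is symmetric, continuous in $(x,y)$, and holomorphic in $t$. It satisfies
\begin{align}
 |K_t(x,y)|&\le g(|x-y|/2)\le Cw_1(|x-y|),\label{eq:size}\\
 |K_t(x,y)-g(r)|&\le Cw_r(|x-y|)\qquad\text{if }|x-y|\le11r.\label{eq:near}
\end{align}
\end{lemma}

\begin{proof}
Replace $|x|^2$ by $z\cdot z$ in \eqref{eq:kernel}. On $\mathcal C$ we have $\operatorname{Re}(z\cdot z)\ge\frac34|\operatorname{Re}z|^2\ge\frac35|z|^2$. Hence $|\nabla^ne^{-z\cdot z/(4\tau)}|\le C_n\tau^{-n/2}e^{-|z|^2/(10\tau)}$, and integration in $\tau$ gives \eqref{eq:deriv}. When $s>0$ this also works for $n=0$.

The vector $z=\Phi(x)-\Phi(y)$ is within $|x-y|/10$ of $x-y$. So $z\in\mathcal C$ and $\operatorname{Re}(z\cdot z)\ge|x-y|^2/4$, which gives \eqref{eq:size}. For $s>0$, \eqref{eq:near} follows from $|g(z)|\le C|z|^{-s}$. For $s=0$, integrate \eqref{eq:deriv} from $z$ to $\operatorname{Re}z$, and then radially to radius $r$.
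\end{proof}

\subsection{The deformed quadratic form}

We write $I_t[\varphi,\psi]:=\iint K_t(x,y)\dd\varphi(x)\dd\psi(y)$ whenever the integral converges absolutely. The next lemma is a standard fractional Leibniz estimate.

\begin{lemma}\label{lem:mult}
Let $\alpha>1$ and $|\gamma|\le\alpha-1$. Multiplication by an entry $b$ of $\nabla u$ has norm at most $C$ on $H^\gamma$.
\end{lemma}

\begin{proof}
By interpolation with $L^2$ and duality, we may take $\gamma=\alpha-1$. Write
\[
 bh=S_0b\,S_0h+\sum_{k\ge1}\bigl(S_kb\,\Delta_kh+\Delta_kb\,S_{k-1}h\bigr).
\]
If $f_k$ has spectrum in $\{|\xi|\le2^{k+2}\}$ and $\gamma>0$, then $\|\sum_{k\ge0}f_k\|_{H^\gamma}^2\le C\sum_k4^{k\gamma}\|f_k\|_{L^2}^2$. Since $|S_{k-1}h|\le C\cM h$, we obtain
\[
 \|bh\|_{H^\gamma}^2\le C\|b\|_{L^\infty}^2\|h\|_{H^\gamma}^2+C\int\Bigl(\sum_k4^{k\gamma}|\Delta_kb|^2\Bigr)(\cM h)^2\dd x.
\]
H\"older's inequality, the maximal theorem, and \eqref{eq:LP} complete the proof.
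\end{proof}

\begin{proposition}[Continuum estimate]\label{prop:cont}
Let $\nu$ be a finite complex measure with $\iint w_1(|x-y|)\dd|\nu|\dd|\nu|<\infty$. If $c_0$ is small enough, then
\[
 |I_t[\nu,\nu]|\le C\|\nu\|_{H^{-\alpha}}^2\qquad(|t|<c_0).
\]
If $\nu$ is real, then $I_0[\nu,\nu]=\|\nu\|_{H^{-\alpha}}^2$.
\end{proposition}

\begin{proof}
For $0<\beta\le\alpha$, let $I_t^\beta$ be the form obtained by replacing $\alpha$ with $\beta$ in \eqref{eq:kernel}. By the first inequality in \eqref{eq:size}, it is a holomorphic family of bounded bilinear forms on $L^2$. We prove, for $\beta=\alpha,\alpha-1,\dots$, that
\begin{equation}\label{eq:beta}
 |I_t^\beta[\varphi,\psi]|\le C\|\varphi\|_{H^{-\beta}}\|\psi\|_{H^{-\beta}}\qquad(\varphi,\psi\in L^2).
\end{equation}

\smallskip
\noindent\emph{Step 1: the resolvent.}
Put $J:=\det D\Phi$ and $A:=J\,D\Phi^{-1}D\Phi^{-T}$. These are holomorphic in $t$, and they differ from $1$ and $\Id$ by at most $C|t|$ in $L^\infty$. For $\lambda\ge1$, set
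\[
 L_t(\lambda)h:=\lambda Jh-\nabla\cdot(A\nabla h).
\]
Give $H^1$ the norm $\|(\lambda-\Delta)^{1/2}h\|_{L^2}$, and give $H^{-1}$ the dual norm $\|\varphi\|_\lambda:=\|(\lambda-\Delta)^{-1/2}\varphi\|_{L^2}$. Then $L_0(\lambda)$ is an isometry from $H^1$ onto $H^{-1}$, and $\|L_t(\lambda)-L_0(\lambda)\|\le C|t|\le1/2$. By the Neumann series, $R_t(\lambda):=L_t(\lambda)^{-1}$ exists, is holomorphic in $t$, and has norm at most $2$.

For real $t$, the map $\Phi$ is a bi-Lipschitz homeomorphism and $\Phi_\#\varphi=(\varphi/J)\circ\Phi^{-1}$. A change of variables, made in the weak formulation for the first identity, gives
\begin{equation}\label{eq:real}
 R_t(\lambda)\varphi=\bigl((\lambda-\Delta)^{-1}\Phi_\#\varphi\bigr)\circ\Phi,
 \qquad
 I_t^\beta[\varphi,\psi]=\langle\Phi_\#\varphi,(1-\Delta)^{-\beta}\Phi_\#\psi\rangle.
\end{equation}

\smallskip
\noindent\emph{Step 2: the case $\beta\le1$.}
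For $\beta<1$ we use
\[
 (1+|\xi|^2)^{-\beta}=\int_1^\infty\frac{\dd m_\beta(\lambda)}{\lambda+|\xi|^2},
 \qquad \dd m_\beta(\lambda):=\frac{\sin\pi\beta}\pi(\lambda-1)^{-\beta}\dd\lambda.
\]
For $\beta=1$ the same formula holds with $m_1:=\delta_1$. By \eqref{eq:real},
\[
 I_t^\beta[\varphi,\psi]=\int\langle\varphi,R_t(\lambda)\psi\rangle\dd m_\beta(\lambda)
\]
for real $t$. The integrand is bounded by $2\|\varphi\|_\lambda\|\psi\|_\lambda$, and $\int\|\varphi\|_\lambda^2\dd m_\beta=\|\varphi\|_{H^{-\beta}}^2$. Both sides are therefore holomorphic in $t$, so they agree on the whole disc, and \eqref{eq:beta} follows.

\smallskip
\noindent\emph{Step 3: from $\beta-1$ to $\beta$.}
Let $1<\beta\le\alpha$ and $R:=R_t(1)$. Define
\[
 E_0\varphi:=JR\varphi,\qquad E_k\varphi:=J\bigl(D\Phi^{-T}\nabla R\varphi\bigr)_k\quad(1\le k\le d).
\]
These are holomorphic families of bounded operators on $L^2$. For real $t$, \eqref{eq:real} shows that $\Phi_\#E_0\varphi=(1-\Delta)^{-1}\Phi_\#\varphi$ and $\Phi_\#E_k\varphi=\partial_k(1-\Delta)^{-1}\Phi_\#\varphi$. Hence
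\begin{equation}\label{eq:rec}
 I_t^\beta[\varphi,\psi]=\sum_{k=0}^dI_t^{\beta-1}[E_k\varphi,E_k\psi]
\end{equation}
for real $t$, and by analytic continuation for all $|t|<c_0$.

The entries of $J-1$, $A-\Id$, and $JD\Phi^{-T}-\Id$ are power series in $t\nabla u$ with no constant term. By Lemma~\ref{lem:mult}, they are multipliers of norm at most $C|t|$ on $H^{1-\beta}$. So $L_t(1)-L_0(1)$ has norm at most $1/2$ from $H^{2-\beta}$ to $H^{-\beta}$. The Neumann series that defines $R$ then gives $\|R\varphi\|_{H^{2-\beta}}\le2\|\varphi\|_{H^{-\beta}}$, and consequently $\|E_k\varphi\|_{H^{1-\beta}}\le C\|\varphi\|_{H^{-\beta}}$. By \eqref{eq:rec}, the bound \eqref{eq:beta} for $\beta-1$ implies the bound for $\beta$.

\smallskip
\noindent\emph{Step 4: measures.}
Let $\nu_\epsilon$ be a standard mollification of $\nu$. Mollifying $K_t$ in both variables gives kernels that converge to $K_t$ off the diagonal. They are bounded by $Cw_1(|x-y|)$, by \eqref{eq:w} and \eqref{eq:size}. Hence $I_t[\nu_\epsilon,\nu_\epsilon]\to I_t[\nu,\nu]$. Since also $\|\nu_\epsilon\|_{H^{-\alpha}}\to\|\nu\|_{H^{-\alpha}}$ in $[0,\infty]$, both assertions follow.
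\end{proof}

\section{Smeared charges and renormalized energy estimates}\label{sec:smear}

It is convenient to give each particle unit charge. For an admissible pair, put
\begin{gather*}
 f:=N\rho,\qquad \nu:=\sum_i\delta_{x_i}-f,\qquad
 \cF(t):=\iint_{x\ne y}K_t\dd\nu\dd\nu,\\
 \cE:=N^2\varepsilon_N(\eta)=\int w_\eta(\dist(y,X_N))\dd f(y),\qquad
 \cS:=N^2\cS_N=\cF(0)+Ng(\eta)+B\cE.
\end{gather*}
Note that $N\eta^{-s}\le\cE<\infty$. Let $d_i:=\min_{j\ne i}|x_i-x_j|$, with $d_1:=\infty$ if $N=1$, and set
\[
 r_i:=\tfrac14\min\{\eta,d_i\},\qquad B_i:=B(x_i,r_i).
\]
The balls $B_i$ are disjoint.

\subsection{Control of the nearest-neighbor interactions}

\begin{proposition}[Electrostatic inequality]\label{prop:lower}
If $B=B(d,\alpha)$ is large enough, then
\begin{equation}\label{eq:lower}
 \cS\ge\cE+c\sum_iw_\eta(r_i),\qquad c=c(d,\alpha)>0.
\end{equation}
\end{proposition}

\begin{proof}
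By \eqref{eq:kernel},
\[
 \cF(0)=\frac1{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-1}e^{-\tau}Q_\tau\dd\tau,
 \qquad Q_\tau:=\iint_{x\ne y}G_\tau(x-y)\dd\nu\dd\nu.
\]
Since $G_\tau$ is positive definite, $Q_\tau\ge-NG_\tau(0)$. Moreover, $G_\tau(0)\le G_\tau(\eta)+C\eta^2\tau^{-d/2-1}$. The range $\tau>\eta^2$ therefore contributes at least $-Ng(\eta)-CN\eta^{-s}$.

For $\tau\le\eta^2$, put $\phi:=G_{\tau/2}$, so that $G_\tau=\phi*\phi$, and define
\[
 a(z):=\sum_i\phi(z-x_i),\qquad a_*(z):=\max_i\phi(z-x_i),\qquad b:=\phi*f.
\]
Using $\sum_i\phi(z-x_i)^2\le a_*a$ and completing the square, we find
\[
 Q_\tau\ge\int\bigl((a-b)^2-a_*a\bigr)\dd z
 =\int\bigl((a-b-a_*)^2+a_*(a-a_*)-2a_*b\bigr)\dd z.
\]
We drop the square. Let $n(z)$ be the number of particles within distance $2\sqrt\tau$ of $z$. Where $n(z)\ge2$, we have $a_*(a-a_*)\ge c\tau^{-d}n(z)$. If $d_i\le\sqrt\tau$, then $n\ge2$ on $B(x_i,\sqrt\tau)$. Hence
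\[
 \int a_*(a-a_*)\dd z\ge c\tau^{-d/2}\#\{i:d_i\le\sqrt\tau\}.
\]
Next, $\dist(y,X_N)^2\le2\dist(z,X_N)^2+2|z-y|^2$ implies
\[
 a_*(z)\phi(z-y)\le C\tau^{-d}e^{-\dist(y,X_N)^2/(8\tau)}e^{-|z-y|^2/(4\tau)}.
\]
It follows that $\int a_*b\dd z\le C\tau^{-d/2}\int e^{-\dist(y,X_N)^2/(8\tau)}\dd f(y)$.

We now integrate over $\tau\le\eta^2$, where $e^{-1}\le e^{-\tau}\le1$. For every $r>0$,
\[
 \int_0^{\eta^2}\tau^{-s/2-1}\mathbf1_{\{r^2\le\tau\}}\dd\tau\ge c\bigl(w_\eta(r)-\eta^{-s}\bigr),
 \qquad
 \int_0^{\eta^2}\tau^{-s/2-1}e^{-r^2/(8\tau)}\dd\tau\le Cw_\eta(r).
\]
Altogether, $\cF(0)+Ng(\eta)\ge c\sum_iw_\eta(d_i)-C\cE$. Since $w_\eta(r_i)\le Cw_\eta(d_i)$, this proves \eqref{eq:lower}.
\end{proof}

From now on $B$ is fixed. We shall use the consequence
\begin{equation}\label{eq:control}
 |\cF(0)+Ng(\eta)|+\cE+\sum_iw_\eta(r_i)+\sum_ir_i^{-s}\le C\cS.
\end{equation}

\subsection{Smearing in the deformed coordinates}

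Put $m:=\lfloor\alpha\rfloor$ and $M:=\max\{2d+1,m^{m+1}\}$, and define
\[
 \omega_i(y):=w_{r_i}(|y-x_i|)\Bigl(1+\frac{|y-x_i|}{r_i}\Bigr)^{-2d-1}.
\]

\begin{lemma}[Smeared charges]\label{lem:smear}
If $c_0$ is small enough, there are complex functions $\delta_i^t$, vanishing outside $B_i$ and bounded by $Cr_i^{-d}$, such that
\begin{equation}\label{eq:moments}
 \int P(\Phi(x))\,\delta_i^t(x)\dd x=P(\Phi(x_i))
\end{equation}
for all polynomials $P$ on $\C^d$ of degree at most $M$. The function $\delta_i^0$ is real and independent of $u$. The measures $\sigma_i^t:=\delta_i^t-\delta_{x_i}$ satisfy
\begin{equation}\label{eq:short}
 \Bigl|\int K_t(x,y)\dd\sigma_i^t(x)\Bigr|\le C\omega_i(y)\qquad(y\ne x_i).
\end{equation}
\end{lemma}

\begin{proof}
For $|z|<1$, let $Z(z):=(\Phi(x_i+r_iz)-\Phi(x_i))/r_i$, so that $|Z(z)-z|\le c_0$. We look for $\delta_i^t(x_i+r_iz)=r_i^{-d}\sum_{|\mathbf l|\le M}q_{\mathbf l}z^{\mathbf l}$, with multi-indices $\mathbf l$. Condition \eqref{eq:moments} becomes the square linear system
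\[
 \sum_{|\mathbf l|\le M}q_{\mathbf l}\int_{|z|<1}Z(z)^{\mathbf k}z^{\mathbf l}\dd z=\mathbf1_{\{\mathbf k=0\}}\qquad(|\mathbf k|\le M).
\]
Its matrix is within $Cc_0$ of the Gram matrix of the monomials. For small $c_0$, it therefore has a unique solution, bounded by $C$.

Let $D:=|y-x_i|$. If $D\le10r_i$, we may replace $K_t$ by $K_t-g(r_i)$ in \eqref{eq:short}, because $\sigma_i^t$ has mass zero. The bound then follows from \eqref{eq:near} and \eqref{eq:w}.

If $D>10r_i$ and $x\in B_i$, the segment from $\Phi(x_i)-\Phi(y)$ to $\Phi(x)-\Phi(y)$ stays within $D/4$ of $x_i-y$, so it lies in $\mathcal C$. Expand $g$ at its first endpoint to degree $M$. The Taylor polynomial is a polynomial in $\Phi(x)$, which $\sigma_i^t$ annihilates. By \eqref{eq:deriv}, the remainder is at most $Cr_i^{M+1}D^{-s-M-1}\le C\omega_i(y)$.
\end{proof}

\begin{lemma}[Summation of the errors]\label{lem:pack}
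We have
\begin{equation}\label{eq:pack}
 \int\sum_i\omega_i\dd f+\sum_j\sup_{B_j}\sum_{i\ne j}\omega_i\le C\cS.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal I$ be a nonempty set of indices, let $y\in\R^d$, and put $D:=\min_{i\in\mathcal I}|y-x_i|$. We claim that $\sum_{i\in\mathcal I}\omega_i(y)\le Cw_\eta(D)$. We may assume $D>0$.

At most one ball $B_i$ contains $y$, and its term is at most $w_\eta(|y-x_i|)\le w_\eta(D)$. Group the other indices according to $R\le|y-x_i|<2R$, where $R=2^kD$ and $k\ge0$. In such a group $r_i\le\min\{2R,\eta\}$, so
\[
 \omega_i(y)\le r_i^{-s}(r_i/R)^{2d+1}\le CR^{-s}\min\{1,\eta/R\}\,(r_i/R)^d.
\]
The corresponding balls are disjoint and lie in $B(y,4R)$, so $\sum(r_i/R)^d\le4^d$. The sum of $R^{-s}\min\{1,\eta/R\}$ over $k\ge0$ is at most $Cw_\eta(D)$. This proves the claim.

The claim bounds the first term in \eqref{eq:pack} by $C\cE$. For $y\in B_j$ and $i\ne j$ we have $|y-x_i|\ge3r_j$, so it bounds the second term by $C\sum_jw_\eta(r_j)$. We conclude by \eqref{eq:control}.
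\end{proof}

\begin{proposition}[Renormalized energy]\label{prop:renorm}
Let $\nu^t:=\sum_i\delta_i^t-f$. Then
\begin{equation}\label{eq:renorm}
 \bigl|\cF(t)+Ng(\eta)-I_t[\nu^t,\nu^t]\bigr|\le C\cS\quad(|t|<c_0),
 \qquad \|\nu^0\|_{H^{-\alpha}}^2\le C\cS.
\end{equation}
\end{proposition}

\begin{proof}
By admissibility, $\nu^t$ satisfies the hypothesis of Proposition~\ref{prop:cont}. Expanding, and using the symmetry of $K_t$, we get
\begin{equation}\label{eq:expand}
 I_t[\nu^t,\nu^t]-\cF(t)=\sum_iI_t[\delta_i^t,\delta_i^t]+\sum_{i\ne j}I_t[\sigma_i^t,\delta_j^t+\delta_{x_j}]-2\sum_iI_t[\sigma_i^t,f].
\end{equation}
The last two sums are $O(\cS)$ by \eqref{eq:short} and \eqref{eq:pack}. Since $\delta_i^t$ has mass one, \eqref{eq:near} and \eqref{eq:deriv} give
\[
 I_t[\delta_i^t,\delta_i^t]=g(r_i)+O(r_i^{-s})=g(\eta)+O(w_\eta(r_i)).
\]
With \eqref{eq:control}, this proves the first estimate. The second follows from the first at $t=0$, \eqref{eq:control}, and Proposition~\ref{prop:cont}.
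\end{proof}

\subsection{Dependence of the smeared charges on the deformation}

\begin{proposition}\label{prop:close}
If $c_0$ is small enough, then $\|\nu^t-\nu^0\|_{H^{-\alpha}}^2\le C\sum_ir_i^{-s}$ for $|t|<c_0$.
\end{proposition}

\begin{proof}
We argue by duality with a Schwartz function $h$. For a Lipschitz function $v$, put $v^*:=\sup_{k\in\mathbb Z}2^{k\alpha}|\Delta_kv|$. For $a\ge1$, $l\ge0$, and $x,y\in\R^d$, we have the Peetre-type bound
\begin{equation}\label{eq:peetre}
 |\nabla^l\Delta_kv(y)|\le C_l\,2^{k(l-\alpha)}(1+2^k|x-y|)^{d/a}\bigl(\cM[(v^*)^a](x)\bigr)^{1/a}.
\end{equation}
Indeed, $\nabla^l\Delta_kv=2^{kl}\psi_k*\Delta_kv$, where $\psi_k=2^{kd}\psi(2^k\cdot)$ and $\psi$ is a fixed Schwartz function. Apply H\"older's inequality for the measure $|\psi_k|\dd x$, and then the elementary bound $|\psi_k|*|F|(y)\le C(1+2^k|x-y|)^d\cM F(x)$.

Fix $i$, write $r:=r_i$, and choose $j\in\mathbb Z$ with $2^{-j}\le r<2^{1-j}$. Let $x$ be any point of $B_i$.

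\smallskip
\noindent\emph{Step 1: polynomial approximation of the test function.}
Put $V:=\cM h^*$ and $W:=\cM|\nabla h|$. Let $Q$ be the Taylor polynomial of $S_jh$ at $x_i$ of degree $m$. Since $m+1>\alpha$, \eqref{eq:peetre} with $a=1$ gives
\[
 \sup_{B_i}|S_jh-Q|\le Cr^{m+1}\sum_{k\le j}2^{k(m+1-\alpha)}V(x)\le Cr^\alpha V(x).
\]
Also, $|h-S_jh|\le\sum_{k>j}2^{-k\alpha}h^*\le Cr^\alpha h^*$. Therefore
\begin{equation}\label{eq:Q}
 r^{-d}\int_{B_i}|h-Q|\le Cr^\alpha V(x),
 \qquad |\nabla^lQ(x_i)|\le Cr^{1-l}W(x)\quad(1\le l\le m).
\end{equation}
The second bound holds because $\nabla^lS_jh$ is the convolution of $\nabla h$ with a Schwartz kernel at scale $2^{-j}$.

\smallskip
\noindent\emph{Step 2: approximation of the coordinates by polynomials in $\Phi$.}
In this step $\alpha\ge1$. Let $v:=tu$. If $\alpha=1$, put $U:=1$. If $\alpha>1$, fix $a\in(d/\alpha,p_\alpha)$ and put $U:=(\cM[(v^*)^a])^{1/a}$. In the latter case $\|U\|_{L^{p_\alpha}}\le C$, by \eqref{eq:LP} and the maximal theorem. Set $\vartheta:=r^{\alpha-1}U(x)$. We claim that there is a polynomial map $\Psi:\C^d\to\C^d$ of degree at most $m^m$ such that
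\begin{equation}\label{eq:inverse}
 \sup_{y\in B_i}|\Psi(\Phi(y))-y|\le Cr\min\{1,\vartheta\}.
\end{equation}
If $\vartheta\ge1$, and in particular if $\alpha=1$, we take $\Psi\equiv x_i$. So let $\alpha>1$ and $\vartheta<1$.

Let $\Pi$ be the Taylor polynomial of $S_jv$ at $x_i$ of degree $m$. By \eqref{eq:peetre} and $d/a<\alpha<m+1$,
\[
 \sup_{B_i}|v-\Pi|\le C\Bigl(\sum_{k>j}2^{-k\alpha}(2^kr)^{d/a}+r^{m+1}\sum_{k\le j}2^{k(m+1-\alpha)}\Bigr)U(x)\le Cr\vartheta.
\]
Here we used $\nabla^lS_jv=\sum_{k\le j}\nabla^l\Delta_kv$ for $l\ge2$, which holds because $v$ is Lipschitz. The Lipschitz bound also gives $|\nabla\Pi(x_i)|\le Cc_0\le1/2$ and $|\nabla^l\Delta_kv|\le C2^{k(l-1)}$. Combining the last bound with \eqref{eq:peetre}, and using $\min\{1,b\}\le b^{1/\alpha}$, we get for $2\le l\le m$
\[
 |\nabla^l\Pi(x_i)|\le C\sum_{k\le j}2^{k(l-1)}\bigl(2^{k(1-\alpha)}U(x)\bigr)^{1/\alpha}\le Cr^{1-l}\vartheta^{1/\alpha}.
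\]
The series converges because $l-1>(\alpha-1)/\alpha$. With $\epsilon:=\vartheta^{1/\alpha}$, we have shown that for $|z|<1$,
\[
 Y(z):=\frac{\Phi(x_i+rz)-x_i-\Pi(x_i)}r=\mathsf Az+\epsilon E(z)+O(\vartheta).
\]
Here $\mathsf A$ is a matrix with $\|\mathsf A^{-1}\|\le2$, and $E$ is a polynomial map of degree at most $m$ with coefficients bounded by $C$.

Define polynomial maps by $\Psi_0(\zeta):=\mathsf A^{-1}\zeta$ and $\Psi_{l+1}(\zeta):=\mathsf A^{-1}\bigl(\zeta-\epsilon E(\Psi_l(\zeta))\bigr)$. Then $\deg\Psi_l\le m^l$, and
\[
 \Psi_{l+1}(Y(z))-z=\epsilon\mathsf A^{-1}\bigl(E(z)-E(\Psi_l(Y(z)))\bigr)+O(\vartheta).
\]
By induction, $|\Psi_l(Y(z))-z|\le C_l(\epsilon^{l+1}+\vartheta)$. For $l=m$ this is at most $C\vartheta$, since $m+1>\alpha$. Undoing the affine changes of variables gives \eqref{eq:inverse}.

\smallskip
\noindent\emph{Step 3: conclusion.}
If $\alpha\ge1$, let $P:=Q\circ\Psi$, a polynomial of degree at most $M$. By \eqref{eq:Q}, $|\nabla Q|\le CW(x)$ on the complex ball of radius $Cr$ about $x_i$. So \eqref{eq:inverse} gives
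\[
 \sup_{B_i}|P\circ\Phi-Q|\le Cr^\alpha U(x)W(x).
\]
If $\alpha<1$, then $Q$ is constant, and the same inequality holds with $P:=Q$ and $U:=0$.

Put $H:=V+UW$. By \eqref{eq:Q} and \eqref{eq:moments},
\[
 \int h\,\delta_i^t=P(\Phi(x_i))+O(r^\alpha H(x))=Q(x_i)+O(r^\alpha H(x)),
 \qquad
 \int h\,\delta_i^0=Q(x_i)+O(r^\alpha H(x)).
\]
The point $x\in B_i$ was arbitrary, and the balls are disjoint. Hence
\[
 |\langle\nu^t-\nu^0,h\rangle|\le C\sum_ir_i^\alpha\inf_{B_i}H
 \le C\Bigl(\sum_ir_i^{2\alpha-d}\Bigr)^{1/2}\|H\|_{L^2}.
\]
It remains to check that $\|H\|_{L^2}\le C\|h\|_{H^\alpha}$. First, $\|V\|_{L^2}^2\le C\sum_k4^{k\alpha}\|\Delta_kh\|_{L^2}^2\le C\|h\|_{H^\alpha}^2$. For $\alpha=1$, we have $\|UW\|_{L^2}\le C\|\nabla h\|_{L^2}$. For $\alpha>1$, \eqref{eq:LP} gives $\|UW\|_{L^2}\le\|U\|_{L^{p_\alpha}}\|W\|_{L^{q_\alpha}}\le C\|h\|_{H^\alpha}$.
\end{proof}

\section{Commutator estimates}\label{sec:comm}

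\subsection{Estimates of all orders}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa>0$. By scaling and homogeneity in $u$, we may assume $\kappa=1$ and $[u]_\alpha=1$; constant fields are trivial. Proposition~\ref{prop:lower} gives \eqref{eq:S}. By Propositions~\ref{prop:renorm}, \ref{prop:cont}, and~\ref{prop:close}, together with \eqref{eq:control},
\[
 |\cF(t)+Ng(\eta)|\le C\cS+C\|\nu^0\|_{H^{-\alpha}}^2+C\|\nu^t-\nu^0\|_{H^{-\alpha}}^2\le C\cS\qquad(|t|<c_0).
\]
By \eqref{eq:size} and admissibility, $\cF(t)$ is holomorphic on this disc and may be differentiated under the integral. Its $n$th derivative at $0$ is $N^2\cH_N^{(n)}$. Cauchy's inequality yields $N^2|\cH_N^{(n)}|\le Cn!\,c_0^{-n}\cS$, which is \eqref{eq:main}.

Now let $(X_N,\rho)$ be admissible for $g_0$. It is then admissible for every $\kappa>0$. Fix $\eta$ and let $\kappa\downarrow0$. Differentiating \eqref{eq:kernel} shows that $\nabla^ng_\kappa\to\nabla^ng_0$ away from the origin, and $|x|^n|\nabla^ng_\kappa(x)|\le C_n|x|^{-s}$ uniformly in $\kappa$. So $\cH_N^{(n)}$ converges, by dominated convergence.

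Since $\mu_{X_N}-\rho$ has mass zero, $\cF_N+g_\kappa(\eta)/N$ is the modulated energy for the kernel $g_\kappa-g_\kappa(\eta)$. As $|g_\kappa'|\uparrow|g_0'|$, this kernel converges to $g_0-g_0(\eta)$ and is dominated by $|g_0-g_0(\eta)|$. Thus $\cS_N$ converges as well, and the inequalities pass to the limit.
\end{proof}

\subsection{The optimal additive error}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
The set $\{y:\dist(y,X_N)<r\}$ is a union of $N$ balls of radius $r$. Since $sp'<d$,
\[
 \bigl\|w_\eta(\dist(\cdot,X_N))-\eta^{-s}\bigr\|_{L^{p'}}^{p'}\le N\int_{|z|<\eta}w_\eta(|z|)^{p'}\dd z\le C_pN\eta^{d-sp'}.
\]
H\"older's inequality gives $N\varepsilon_N(\eta)\le\eta^{-s}\bigl(1+C_p(N\Lambda\eta^d)^{1/p'}\bigr)$. Choose $\eta:=(\kappa^d+N\Lambda)^{-1/d}$. Then $\kappa\eta\le1$ and $N\varepsilon_N(\eta)\le C_p\eta^{-s}$. If $s>0$, then $g_\kappa(\eta)\le C\eta^{-s}$. If $s=0$ and $\kappa>0$, then $g_\kappa(\eta)\le-c_d\log(\kappa\eta)+C$. If $s=\kappa=0$, then $g_0(\eta)=\frac{c_d}d\log(N\Lambda)$. In each case $\cS_N\le\cF_N+e_N$.

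For the endpoint, use $w_\eta(r)\le\eta^{-s}+r^{-s}$. The decreasing rearrangement of $\dist(\cdot,X_N)^{-s}$ at $\tau>0$ is at most $C(N/\tau)^{s/d}$. By the Hardy--Littlewood rearrangement inequality,
\[
 N\varepsilon_N(\eta)\le\eta^{-s}+CN^{s/d}\|\rho\|_{L^{d/(d-s),1}}.
\]
Take $\eta=1/\kappa$, or let $\eta\to\infty$ if $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Divide the cube into $N$ cubes of side $\lambda:=(N\Lambda)^{-1/d}$. Let $\rho_i$ be the uniform probability on the $i$th cube, and draw $x_i$ from $\rho_i$, independently. Since $\rho=N^{-1}\sum_i\rho_i$,
\[
 \mathbb E\,\cF_N=-\frac1{N^2}\sum_i\iint g_\kappa(x-y)\dd\rho_i\dd\rho_i\le-\frac{g_\kappa(\sqrt d\,\lambda)}N.
\]
The hypothesis forces $\cF_N+e\ge0$, so $e\ge g_\kappa(\sqrt d\,\lambda)/N$. This proves the assertion for $s=0$, because in that case $g_1(r)\ge\frac{c_d}d\log(1+r^{-d})-C$ for all $r>0$. It also proves the assertion for $s>0$ in any fixed range $\kappa\lambda\le K$.

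Now let $s>0$ and $\kappa\lambda>K$. There is $R=R(d,\alpha,C_1)$ with $-Rg_1'(R)\ge2C_1g_1(R)$, since otherwise $g_1$ would decay at most polynomially. Form $\lfloor N/2\rfloor$ pairs of particles at distance $R/\kappa$. Send the pairs, and the remaining particle if $N$ is odd, to infinity in different directions. With $\theta:=2\lfloor N/2\rfloor/N^2\ge1/(2N)$, we obtain in the limit
\[
 \cF_N\to\theta\kappa^sg_1(R)+\iint g_\kappa(x-y)\dd\rho\dd\rho,
 \qquad
 \lim\cH_N^{(1)}\le\theta\kappa^sRg_1'(R).
\]
The last inequality uses $z\cdot\nabla g_\kappa(z)\le0$ in the background term. The background energy is at most $\Lambda\kappa^{-2\alpha}=N^{-1}\kappa^s(\kappa\lambda)^{-d}$. Hence
\[
 e\ge\frac{\kappa^s}N\Bigl(\frac{g_1(R)}2-K^{-d}\Bigr).
\]
Choosing $K$ with $K^{-d}=g_1(R)/4$ completes the proof.
\end{proof}

\subsection{Fields of bounded strain}

\begin{proof}[Proof of Theorem~\ref{thm:strain}]
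For (i), we linearize the preceding argument at $t=0$. Scaling and the limit $\kappa\downarrow0$ reduce the proof to $\kappa=1$, as before. Normalize $\|u\|_{\str}\le1$. The kernel
\[
 K'(x,y):=(u(x)-u(y))\cdot\nabla g(x-y)
\]
then satisfies $|K'(x,y)|\le C|x-y|^{-s}$, where $s=d-2$. Mollification does not increase $\|u\|_{\str}$, so by dominated convergence we may assume that $u$ is smooth. Let $I'$ be the bilinear form with kernel $K'$. We write $\delta_i:=\delta_i^0$ and $\sigma_i:=\sigma_i^0$.

\smallskip
\noindent\emph{Step 1: subtraction of rigid motions.}
Adding a constant or an antisymmetric linear map to $u$ changes neither $K'$ nor $\|u\|_{\str}$. For each $i$, such a change produces a field $v_i$ with
\begin{equation}\label{eq:korn}
 |v_i(x)|\le Cr_i\bigl(1+|x-x_i|/r_i\bigr)^2.
\end{equation}
To prove this, rescale so that $x_i=0$ and $r_i=1$. Choose $v=v_i$ so that $v(0)=0$ and the matrix $(v(e_k)\cdot e_l)$ is symmetric. The strain bound for the pairs $(0,e_k)$ and $(e_k,e_l)$ gives $|v(e_k)|\le C$. Then \eqref{eq:korn} follows from
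\[
 v(x)\cdot e_k=v(x)\cdot x-(v(x)-v(e_k))\cdot(x-e_k)-v(e_k)\cdot(x-e_k).
\]

\smallskip
\noindent\emph{Step 2: the continuum estimate.}
Let $\varphi\in C_c^\infty$ be real, and put $h:=g*\varphi$. The symmetric tensor $T:=2\nabla h\otimes\nabla h-(|\nabla h|^2+h^2)\Id$ satisfies $\nabla\cdot T=-2\varphi\nabla h$. It decays exponentially, while $u$ grows at most quadratically by \eqref{eq:korn}. Integration by parts gives
\[
 I'[\varphi,\varphi]=2\int\varphi\,u\cdot\nabla h=\frac12\int(\nabla u+\nabla u^T):T,
\]
so $|I'[\varphi,\varphi]|\le CI_0[\varphi,\varphi]$. We extend this to $\nu^0$ by restricting to large balls and mollifying, as in Step~4 of Proposition~\ref{prop:cont}. By \eqref{eq:renorm}, $|I'[\nu^0,\nu^0]|\le C\cS$.

\smallskip
\noindent\emph{Step 3: correction of the moments.}
Inverting the Gram matrix as in Lemma~\ref{lem:smear}, we find real functions $\zeta_i$, vanishing outside $B_i$ and bounded by $Cr_i^{-d}$, such that
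\[
 \int P\,\zeta_i=\int v_i\cdot\nabla P\dd\sigma_i\qquad(\deg P\le M).
\]
In particular $\int\zeta_i=0$. We claim that
\begin{equation}\label{eq:short'}
 \Bigl|\int K'(x,y)\dd\sigma_i(x)-g*\zeta_i(y)\Bigr|\le C\omega_i(y).
\end{equation}
Let $D:=|y-x_i|$. For $D\le10r_i$, the first term is bounded using $|K'|\le C|x-y|^{-s}$, and the second using $\int\zeta_i=0$ and \eqref{eq:near}. For $D>10r_i$, we write the difference as
\[
 \Bigl(\int v_i(x)\cdot\nabla g(x-y)\dd\sigma_i(x)-g*\zeta_i(y)\Bigr)-v_i(y)\cdot\int\nabla g(x-y)\dd\sigma_i(x).
\]
The expression in parentheses vanishes if $g(\cdot-y)$ is replaced by its Taylor polynomial of degree $M$ at $x_i$. It is therefore $O(r_i^{M+1}D^{-s-M-1})$. By \eqref{eq:moments} and \eqref{eq:korn}, the last term is $O(r_i^{-1}D^2\cdot r_i^{M+1}D^{-s-M-2})$. Since $M\ge2d+1$, \eqref{eq:short'} follows.

\smallskip
\noindent\emph{Step 4: conclusion.}
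As in \eqref{eq:expand},
\[
 I'[\nu^0,\nu^0]-N^2\cH_N^{(1)}=\sum_iI'[\delta_i,\delta_i]+\sum_{i\ne j}I'[\sigma_i,\delta_j+\delta_{x_j}]-2\sum_iI'[\sigma_i,f].
\]
By \eqref{eq:short'} and \eqref{eq:pack}, replacing $I'[\sigma_i,\cdot]$ with $I_0[\zeta_i,\cdot]$ costs $O(\cS)$. By \eqref{eq:short} and \eqref{eq:pack}, so does replacing $\delta_{x_j}$ with $\delta_j$ afterwards. The diagonal terms $I'[\delta_i,\delta_i]$ and $I_0[\zeta_i,\delta_i]$ are $O(r_i^{-s})$. With $\zeta:=\sum_i\zeta_i$, we conclude that
\[
 N^2\cH_N^{(1)}=I'[\nu^0,\nu^0]-2I_0[\zeta,\nu^0]+O(\cS).
\]
Poincar\'e's inequality gives $|\int\zeta_ih|\le Cr_i^{1-d/2}\|\nabla h\|_{L^2(B_i)}$, so $\|\zeta\|_{H^{-1}}^2\le C\sum_ir_i^{-s}\le C\cS$. The Cauchy--Schwarz inequality and \eqref{eq:renorm} now prove (i).

\smallskip
For (ii), fix a segment $[a,b]$ with unit direction $\mathbf e$, and fix $x_3,\dots,x_N$ away from it. Divide the segment into equal parts of length $\epsilon$, and let $x_1,x_2$ be the endpoints of one part. The field $u$ is locally bounded and $\nabla g_\kappa$ is locally integrable. So every term of $\cF_N$ and $\cH_N^{(1)}$, except the interaction of $x_1$ with $x_2$, is bounded uniformly in $\epsilon$ and in the part. The hypothesis gives
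\[
 |(u(x_1)-u(x_2))\cdot\mathbf e|\,|g_\kappa'(\epsilon)|\le C_1g_\kappa(\epsilon)+O(1).
\]
Hence $|(u(x_1)-u(x_2))\cdot\mathbf e|\le\epsilon\bigl(C_1/(d-2)+o(1)\bigr)$, uniformly. Summing over the parts and letting $\epsilon\downarrow0$ yields $|(u(a)-u(b))\cdot\mathbf e|\le C_1|a-b|/(d-2)$.
\end{proof}

\section{Mean-field dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
We recall the standard dissipation identity; see \cite[Lemma~2.1]{Ser} and \cite[Section~5]{JQWZ}. Since $s<d-1$, both $g_\kappa$ and $\nabla g_\kappa$ are locally integrable, and they are bounded away from the origin. Hence $u$ is bounded and continuous. Let $V:=g_\kappa*\rho$. The continuity equation gives
\[
 \partial_tV=-\nabla g_\kappa*(\rho u),\qquad \frac{\mathrm d}{\mathrm dt}\int V\rho=2\int u\cdot\nabla V\rho.
\]
To justify these formulas, mollify $g_\kappa$; the mollified kernels and their gradients converge in $L^1+L^\infty$. With $R_i:=u(x_i)-\dot x_i$, we obtain
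\[
 \frac{\mathrm d}{\mathrm dt}\cF_N=\frac2N\sum_iR_i\cdot\dot x_i-\frac2N\sum_i\partial_tV(x_i)+2\int u\cdot\nabla V\rho.
\]
Expanding $\cH_N^{(1)}(X_N,\rho;u)$ gives the same expression with $u(x_i)$ in place of $\dot x_i$. Thus
\[
 \frac{\mathrm d}{\mathrm dt}\cF_N=\cH_N^{(1)}-2\cD_N.
\]

Suppose that $\alpha>1$. Then $s+2<d$, and $|\nabla^2g_\kappa(z)|\le C|z|^{-s-2}$ gives $\|\nabla u\|_{L^\infty}\le C\Lambda^{(s+2)/d}$. The symbol $|\xi|^{2\alpha-1}\xi\,(\kappa^2+|\xi|^2)^{-\alpha}$ satisfies Mikhlin's condition uniformly in $\kappa$. By the Hardy--Littlewood--Sobolev inequality,
\[
 \bigl\||\nabla|^\alpha u\bigr\|_{L^{p_\alpha}}\le C\bigl\||\nabla|^{1-\alpha}\rho\bigr\|_{L^{p_\alpha}}\le C\|\rho\|_{L^{d/(2\alpha-2)}}\le C\Lambda^{(s+2)/d}.
\]
So $[u]_\alpha\le CL$, and Corollary~\ref{cor:opt} gives $|\cH_N^{(1)}|\le CL(\cF_N+e_N)$. If $\alpha=1$, the same bound follows from Theorem~\ref{thm:strain}(i), since $\cS_N\le\cF_N+e_N$ for the radius chosen in the proof of Corollary~\ref{cor:opt}. As $\cF_N+e_N\ge0$, Gronwall's inequality completes the proof.
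\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} says that the modulated energy is analytic along a transport, on a disc whose radius depends on the field only through $[u]_\alpha$. The two terms of the optimal error have different sources. The term $N^{s/d-1}$ is forced by the lower bound on the energy. The term $\kappa^s/N$ comes from pairs of particles a few screening lengths apart, for which $|x\cdot\nabla g_\kappa|$ is much larger than $g_\kappa$.

Two questions are not answered here. First, our estimates are global, and we do not prove a sub-Coulomb analogue of the localized estimates of \cite{RS}. Second, we characterize the fields for which the estimate holds only when $\alpha=1$, $n=1$, and $d\ge3$. In the other cases we give a sufficient condition, and its sharpness at $\kappa=0$ is to be understood in the sense of \cite{HRS2}.

\end{document}
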